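\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rst}{rst}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The congruence subgroup property for GGS-groups]
{A short proof of the congruence subgroup property for GGS-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Alcober, Garrido and Uria-Albizuri proved that a GGS-group whose defining vector is not constant is just infinite and has the congruence subgroup property.
We give a short proof that starts from the definitions and treats all such vectors at once.
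It rests on one observation: the first level stabilizer is generated by its elements with a trivial coordinate.
We also show directly that the conclusion fails for the constant vector.
\end{abstract}

\maketitle

\section{Introduction}

The GGS-groups are modelled on the infinite torsion groups of Grigorchuk \cite{Gri80} and of Gupta and Sidki \cite{GS}.
Let $p$ be an odd prime and let $T$ be the rooted tree of finite words over the alphabet $\F_p$.
Given a non-zero vector $\mathbf{e}=(e_1,\dots,e_{p-1})$ over $\F_p$, the GGS-group with defining vector $\mathbf{e}$ is $G=\langle a,b\rangle\le\Aut T$.
Here $a$ adds $1$ to the first letter of a word, while $b$ fixes the first level and acts on the subtrees below the letters $0,1,\dots,p-1$ according to the recursion
\[
b=(b,a^{e_1},\dots,a^{e_{p-1}}).
\]
All constant vectors give the same group $\cG$, for which we take $\mathbf{e}=(1,\dots,1)$.

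Write $\st_G(n)$ for the subgroup of $G$ fixing every word of length $n$.
One says that $G$ has the \emph{congruence subgroup property} if every subgroup of finite index contains some $\st_G(n)$.
This amounts to the triviality of the \emph{congruence kernel}, which is the kernel of the natural map from the profinite completion of $G$ onto $\varprojlim G/\st_G(n)$.
An infinite group is \emph{just infinite} if all its non-trivial normal subgroups have finite index.

Grigorchuk \cite{Gri00} established both properties for certain defining vectors.
For torsion GGS-groups, just infiniteness was studied by Vovkivsky \cite{Vov} and the congruence subgroup property by Pervova \cite{Per}.
The general result is due to Fern\'andez-Alcober, Garrido and Uria-Albizuri \cite[Theorems A and 2.7]{FGU}, and our purpose is to simplify its proof.

\begin{thmA}
Let $G$ be a GGS-group whose defining vector is not constant.
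Then $G$ has the congruence subgroup property and is just infinite.
In fact, if $N\lhd G$ and $N\not\le\st_G(n)$, then $\st_G(n+3)\le N$.
\end{thmA}

The proof in \cite{FGU} starts from two branch structures found by Fern\'andez-Alcober and Zugadi-Reizabal \cite[Lemmas 3.2 and 3.4]{FZ}, which are obtained by normalizing $\mathbf{e}$ and computing in several cases.
It then separates the vectors that are symmetric ($e_i=e_{p-i}$ for all $i$) from those that are not.
A subdirect product lemma for each class shows that $\gamma_3(G)'$ or $G''$, respectively, contains a level stabilizer, and a criterion of Bartholdi and Grigorchuk \cite{BG,Gri00} concludes.
The later extensions to multi-GGS groups \cite{GU} and multi-EGS groups \cite{TU} build on these results.
Klopsch and Thillaisundaram \cite{KT} use the same branch structures to obtain effective bounds, which for non-symmetric vectors are one level sharper than ours.

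The proof below quotes none of these results, and it needs no normalization of $\mathbf{e}$ and no division of the vectors into cases.
The hypothesis on $\mathbf{e}$ is used once, in Lemma \ref{key}, which says in effect that $\st_G(1)$ is generated by its elements with a trivial coordinate.
Applying that lemma twice gives both the branch structure and the surjectivity of the projections of normal subgroups.
A one-step induction then deals with every normal subgroup directly, so no criterion is required.

What is new here is Lemma \ref{key} and these two applications.
The statements of Lemmas \ref{base} and \ref{branch} are known from \cite{FZ}.
The first is proved there by a similar comparison of indices, by way of $p$-groups of maximal class, and the commutator from which we start in the second is also used there.
Taking commutators of a surjective projection with a branching subgroup, as we do in the induction, is a familiar device that appears in \cite{FGU} and \cite{KT}.

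For completeness, we also reprove Theorems B and C of \cite{FGU}, which show that the constant vector is a true exception.

\begin{thmB}
The congruence kernel of $\cG$ is infinite, and $\cG$ is not a branch group.
\end{thmB}

Theorem A is proved in Section \ref{sec:non-constant} and Theorem B in Section \ref{sec:constant}.
We do not revisit the application to Barnea's questions given in \cite{FGU}.

\section{GGS-groups with non-constant defining vector}
\label{sec:non-constant}

We begin with notation and some immediate consequences of the definitions, valid for every GGS-group $G$.
Automorphisms act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
Put
\[
S=\st_G(1),\qquad K=\gamma_3(G)=[G',G],\qquad b_i=b^{a^i}\quad(i\in\F_p).
\]
Both $a$ and $b$ have order $p$; for $b$, note that $b^p=(b^p,1,\dots,1)$ fixes every level, by induction.
Thus $S=\langle b_0,\dots,b_{p-1}\rangle$, and $|G:S|=p$.

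We identify $h\in S$ with the tuple $(\pi_0(h),\dots,\pi_{p-1}(h))$ of its actions on the first level subtrees.
Conjugation by $a$ shifts coordinates: $\pi_x(h^a)=\pi_{x-1}(h)$.
In particular,
\begin{equation}
\label{coordinates}
\pi_i(b_i)=b,\qquad \pi_x(b_i)=a^{e_{x-i}}\quad\text{for } x\ne i.
\end{equation}
Since $\mathbf{e}\ne 0$, each $\pi_x$ is a homomorphism from $S$ \emph{onto} $G$, and so $G$ is infinite.
For $n\ge 1$, the group $\st_G(n)/\st_G(n+1)$ embeds in the direct product of $p$ copies of $\st_G(n-1)/\st_G(n)$.
Hence every $G/\st_G(n)$ is a finite $p$-group.

To a normal subgroup $N$ of $G$ we attach its projection and its rigid part,
\[
P(N)=\pi_0(N\cap S),\qquad R(N)=\{g\in G\mid (g,1,\dots,1)\in N\}.
\]
Both are normal in $G$ because $\pi_0$ is onto.
Conjugation by $a$ shows that any other coordinate would give the same two subgroups.
In particular $R(N)\times\dots\times R(N)\le N$, whence
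\begin{equation}
\label{lift}
\st_G(n)\le R(N)\quad\Longrightarrow\quad\st_G(n+1)\le N.
\end{equation}
Also, as $[h,(g,1,\dots,1)]=([\pi_0(h),g],1,\dots,1)$ for $h\in S$, we have
\begin{equation}
\label{commutator}
[P(N),R(M)]\le R([N,M])\qquad\text{for all } N,M\lhd G.
\end{equation}

\begin{lem}
\label{base}
We have $\st_G(2)\le K$.
\end{lem}

\begin{proof}
Clearly $|G:G'|\le p^2$.
The group $G'/K$ is generated by the image of $[a,b]$, and $[a,b]^p\equiv[a^p,b]=1$ modulo $K$.
So $|G:K|\le p^3$.
On the other hand, $b$ and $b^a$ differ modulo $\st_G(2)$, since $(0,e_1,\dots,e_{p-1})$ is not invariant under the cyclic shift.
Thus the finite $p$-group $G/\st_G(2)$ is non-abelian, and then so is $G/K\st_G(2)$, its largest quotient of class at most $2$.
It follows that $|G:K\st_G(2)|\ge p^3$, and so $K\st_G(2)=K$.
\end{proof}

For the rest of this section, $\mathbf{e}$ is non-constant.
Here is the key lemma.

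\begin{lem}
\label{key}
Let $Z\lhd G$.
If the subgroup $W=\pi_0^{-1}(Z)$ of $S$ is normal in $G$, then $Z=G$.
\end{lem}

\begin{proof}
The map $\pi_0$ induces an isomorphism $S/W\cong G/Z$, and it sends both $b_1$ and $b_2$ into $\langle a\rangle$.
Hence $b_1W$ and $b_2W$ lie in a common subgroup of order at most $p$.
Being conjugate in $G/W$, they have the same order, so they generate the same subgroup.
As $b_2=b_1^a$, this subgroup is normalized by $a$.
Therefore $G/W=\langle aW,b_1W\rangle$ has order dividing $p^2$, and is abelian.

Consequently all the $b_i$ are congruent modulo $W$.
Applying $\pi_0$, we get
\[
b\equiv a^{e_1}\equiv\dots\equiv a^{e_{p-1}}\pmod Z.
\]
Two of the exponents are different, so $a\in Z$, and then $b\in Z$.
\end{proof}

We first apply it to projections.

\begin{lem}
\label{projection}
If $N\lhd G$ and $N\not\le S$, then $P(N)=G$.
\end{lem}

\begin{proof}
The subgroup $W=\pi_0^{-1}(P(N))$ is normal in $S$.
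It is also normalized by $N$, because $[W,N]\le N\cap S\le W$.
Since $G=SN$, Lemma \ref{key} applies.
\end{proof}

The second application gives the branch structure.

\begin{lem}
\label{branch}
We have $K\le R([G,K])$.
\end{lem}

\begin{proof}
Put $D=R([G,K])$, and let $Z=\{g\in G\mid [G',g]\le D\}$ be the centralizer of $G'$ modulo $D$, a normal subgroup of $G$.
Our claim is that $Z=G$.
The subgroup $W=\pi_0^{-1}(Z)$ is normal in $S$, so by Lemma \ref{key} it is enough to show that $a$ normalizes $W$.

Choose $k$ with $e_k\ne 0$ and let $c=[b,b_k]$.
Then $c\in K$, since $b_k=b[b,a^k]$ and $[b,a^k]$ is central modulo $K$.
By (\ref{coordinates}), the only coordinates of $c$ that can be non-trivial are
\[
\pi_0(c)=[b,a^{e_{-k}}]\qquad\text{and}\qquad\pi_k(c)=[a^{e_k},b].
\]
Let $h\in W$.
The element $[c,h]$ of $[G,K]$ is again trivial outside the positions $0$ and $k$, and its coordinate at $0$ lies in $[G',Z]\le D$.
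By the definition of $D$, we can cancel that coordinate without leaving $[G,K]$.
Hence the remaining coordinate $[\pi_k(c),\pi_k(h)]$ lies in $D$ too.

Thus, modulo $D$, the element $[a^{e_k},b]$ centralizes the normal subgroup $\pi_k(W)$ of $G$.
So does its normal closure, which is $G'$ because $G=\langle a^{e_k},b\rangle$.
This means that $\pi_k(W)\le Z$, that is, $W^{a^{-k}}\le W$.
Since $a^{-k}$ generates the finite group $\langle a\rangle$, we conclude that $a$ normalizes $W$.
\end{proof}

Theorem A will follow from a slightly stronger statement, which is suited to induction.

\begin{thm}
\label{main}
Let $N\lhd G$ and $n\ge 1$.
If $N\not\le\st_G(n)$, then $\st_G(n+3)\le[N,K]$.
\end{thm}

\begin{proof}
Lemmas \ref{base} and \ref{branch}, together with (\ref{lift}), give $\st_G(3)\le[G,K]$.
Lemma \ref{branch} also gives $K\le R(K)$, so that $[P(N),K]\le R([N,K])$ by (\ref{commutator}).
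In view of (\ref{lift}), it therefore suffices to prove that
\[
\st_G(n+2)\le[P(N),K].
\]
We use induction on $n$.
If $N\not\le S$, as happens when $n=1$, then $P(N)=G$ by Lemma \ref{projection}, and the inclusion holds because $n+2\ge 3$.
If $N\le S$, then $n\ge 2$ and some element of $N$ has a coordinate outside $\st_G(n-1)$.
Thus $P(N)\not\le\st_G(n-1)$, and the inclusion is the induction hypothesis for $P(N)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The last assertion follows from Theorem \ref{main}, as $[N,K]\le N$.
The level stabilizers have trivial intersection, so every non-trivial normal subgroup of $G$ contains one of them, and in particular has finite index.
Since $G$ is infinite, it is just infinite.
Finally, the normal core of a subgroup of finite index is non-trivial, and hence contains a level stabilizer.
\end{proof}

\section{GGS-groups with constant defining vector}
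\label{sec:constant}

Recall that the first rigid stabilizer $\rst_{\cG}(1)$ is generated by the elements of $\st_{\cG}(1)$ with at most one non-trivial coordinate, and that in a branch group this subgroup has finite index by definition.

Let $\zeta\in\mathbb{C}$ be a primitive $p$th root of unity, and let $\Gamma$ be the group generated by the rotations
\[
\alpha\colon z\mapsto\zeta z\qquad\text{and}\qquad\beta\colon z\mapsto\zeta z+1-\zeta
\]
about $0$ and $1$, with maps composed from left to right.
That $\cG$ has a quotient of the form $\Z[\zeta]\rtimes C_p$ is known \cite[Proposition 3.4]{FGU} (see also \cite{GU2}), where it is deduced from the structure of certain congruence quotients computed in \cite{FZ}.
We construct the quotient map by the usual induction on word length.

\begin{prop}
\label{rotations}
The assignment $a\mapsto\alpha$, $b\mapsto\beta$ defines a homomorphism from $\cG$ onto $\Gamma$ whose kernel contains $\rst_{\cG}(1)$.
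\end{prop}

\begin{proof}
The assignment defines a homomorphism $\rho$ on the free product $F=\langle a\rangle*\langle b\rangle$, and $\rho(b_i)$ is the map $z\mapsto\zeta z+(1-\zeta)\zeta^i$.
An element of $F$ that fixes the first level can be written as $w=b_{i_1}\cdots b_{i_m}$.
Its coordinate at $x$ is represented by the word $w_x\in F$ obtained on replacing $b_x$ with $b$ and every other $b_i$ with $a$.
Setting $t_x=(1-\zeta)\sum_{j:\,i_j=x}\zeta^{m-j}$, we find that
\[
\rho(w_x)\colon z\mapsto\zeta^mz+t_x,\qquad
\rho(w)\colon z\mapsto\zeta^mz+\sum_x\zeta^xt_x,\qquad
\sum_xt_x=1-\zeta^m.
\]
It follows that
\begin{equation}
\label{all-but-one}
\rho(w_x)=1\text{ for all but at most one }x\quad\Longrightarrow\quad\rho(w)=1.
\end{equation}
Indeed, the hypothesis gives $\zeta^m=1$, so the $t_x$ add up to $0$, and therefore all of them vanish.

Suppose now that $w\in F$ is trivial in $\cG$.
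We show that $\rho(w)=1$ by induction on the number $\ell$ of $b$-syllables of $w$.
Write $w=b_{i_1}^{r_1}\cdots b_{i_\ell}^{r_\ell}$ with $0<r_j<p$ and $i_j\ne i_{j+1}$.
The case $\ell=0$ is clear, and $\ell=1$ is impossible since $b$ has order $p$ in $\cG$.
If $\ell\ge 2$, then every $w_x$ is trivial in $\cG$ and has fewer than $\ell$ $b$-syllables, so $\rho(w)=1$ by induction and (\ref{all-but-one}).
Thus $\rho$ factors through $\cG$.
By (\ref{all-but-one}) again, it is trivial on the generators of $\rst_{\cG}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The translations in $\Gamma$ form a normal subgroup $A$ of index $p$, which embeds in $\Z[\zeta]$ and contains $\alpha^{-1}\beta\ne 1$.
So $A$ is free abelian of finite positive rank.
By Proposition \ref{rotations}, $\rst_{\cG}(1)$ has infinite index, and $\cG$ is not a branch group.

Moreover, for a prime $q\ne p$ and every $n$, the finite quotient $\Gamma/A^{q^n}$ of $\cG$ has order divisible by $q^n$.
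But $\varprojlim\cG/\st_{\cG}(n)$ is a pro-$p$ group.
If the congruence kernel had finite order $d$, the order of every finite quotient of $\cG$ would divide $d$ times a power of $p$, a contradiction.
\end{proof}

\end{document}
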